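\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}

\title[Preperiodic hypersurfaces]{Uniform bounds for preperiodic hypersurfaces over a number field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a degree $d\geq2$ endomorphism $f$ of $\PP^N$ over a number field $K$, and a finite set $S$ of places that contains the infinite places and those of bad reduction. We prove that the number of $K$-rational preperiodic hypersurfaces of degree at most $e$ is bounded in terms of $N$, $d$, $e$ and $|S|$. No further hypothesis is made on $f$ or on the hypersurfaces. The main step is a local theorem: good reduction at one prime of residue characteristic greater than $\max\{d^N,e\}$ bounds the degrees of all forward images of such a hypersurface.
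\end{abstract}

\maketitle

\section{Introduction}

Our main result is the following.

\begin{theorem}\label{thm:main}
Fix integers $N,d\geq2$ and $e\geq1$. Suppose that $f$ is a degree $d$ endomorphism of $\PP^N$ over a number field $K$, with good reduction outside a finite set $S$ of places that includes the infinite ones. Then $f$ has at most
\[C(N,d,e,|S|)\]
preperiodic hypersurfaces that are defined over $K$ and have degree at most $e$.
\end{theorem}

The constant depends only on the four integers displayed. We do not compute it; Section~\ref{sec:appendix} records how it is assembled.

An endomorphism of degree $d$ is given by $N+1$ forms of degree $d$ with no common zero. It has \emph{good reduction} at a finite place if the forms can be scaled to be integral there in such a way that their reductions still have no common zero over the algebraic closure of the residue field. A \emph{hypersurface} is a reduced closed subscheme of pure codimension one, and its images carry the reduced structure. It is \emph{preperiodic} if its orbit $H,f(H),f^2(H),\dots$ is finite, and \emph{periodic} if the orbit returns to $H$. The non-periodic members of a finite orbit form its \emph{tail}.

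For points, the expected statement is due to Morton and Silverman \cite{MS94}.

\begin{conj}[Uniform Boundedness Conjecture]
The number of $K$-rational preperiodic points of a degree $d\geq2$ endomorphism of $\PP^N$ over $K$ is bounded in terms of $N$, $d$ and $[K:\QQ]$.
\end{conj}

On $\PP^1$ such a bound is known if it may also depend on $|S|$; see \cite{N89,MS94,B07,C07,CP16,T17,CTV}. On $\PP^N$, good reduction bounds the periods of rational points \cite{F01,H09}.

Hutz \cite{H18} took up the corresponding problem for subvarieties. He bounded their periods by means of a prime of good reduction. He pointed out that this does not bound the number of rational preperiodic subvarieties, and that it was unclear whether such a bound could exist. The bound he obtained for their number in a given degree comes from canonical heights and depends on the map. Troncoso's thesis \cite{Tth} bounds part of the set of tail hypersurfaces when $f$ has enough rational periodic points in general position. Theorem~\ref{thm:main} settles the problem in codimension one, with the dependence on $|S|$ that is familiar from the line.

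Other uniform results restrict the map. Bell, Ghioca and Tucker bounded periods of subvarieties for \'etale maps \cite{BGT15} and for split maps of $(\PP^1)^n$ \cite{BGT17}. For products of non-exceptional rational maps over $\CC$, DeMarco and Mavraki \cite{DM26} bounded both the period and the tail length of subvarieties of given degree that dominate every factor. Gauthier and Taflin \cite{GT26} bounded the number of preperiodic hypersurfaces of given degree over $\CC$, for $f$ in a dense Zariski open set of endomorphisms of $\PP^N$.

Theorem~\ref{thm:main} has no exceptional set. In particular it covers maps with infinitely many preperiodic hypersurfaces of bounded degree over $\bar K$, such as
\[[F_0(X_0,X_1):F_1(X_0,X_1):X_2^d:\dots:X_N^d].\]
For these maps it contains the bound for points of $\PP^1$. In the same way, a version in codimension two would contain a bound for preperiodic points of $\PP^2$. To our knowledge that case is open, and we do not treat it.

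The difficulty that does not arise for points is that degrees vary along an orbit. For instance, $(x,y)\mapsto(x^2,y^2-x)$ exchanges the line $y=0$ and the conic $y^2=x$; see Zhong \cite{Z25}, who studies this phenomenon for regular polynomial maps of the plane. A long tail could start in small degree, climb, and come down again. Our second result limits the climb.

\begin{theorem}\label{thm:local}
Fix $N,d\geq2$ and $e\geq1$. Let $L$ be a finite extension of $\QQ_p$ whose residue field has at most $q$ elements, where $p>\max\{d^N,e\}$. Let $f$ be a degree $d$ endomorphism of $\PP^N$ over $L$ with good reduction.
\begin{enumerate}
\item If $H$ is a preperiodic hypersurface over $L$ of degree at most $e$, then
\[\deg f^j(H)\leq B(N,d,e,q)\qquad\text{for all }j\geq0.\]
\item If $f$ has only finitely many periodic hypersurfaces of each degree over $\bar L$, then the number of such $H$ is bounded in terms of $N,d,e,q$.
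\end{enumerate}
\end{theorem}

The hypothesis in (2) cannot be removed (Remark~\ref{rem:sharp}).

To prove (1), we cut each hypersurface into formal sheets along a component of its reduction, and we study the logarithmic distance between sheets. A tail can occur only if the map contracts this distance. The sheets then approach a fixed sheet, and their leading coefficients obey a monomial recursion, which we control with heights over a function field.

Once degrees are bounded, $f$ acts on a Chow variety, as in \cite{H18}. We show that the relevant part of it has dimension at most one, and that the maps induced on its rational curves have potential good reduction outside $S$. We finish with a variant of the three-point lemmas of Canci, Troncoso and Vishkautsan \cite{CTV}.

\section{Preliminaries}

\begin{notation}
We write

$\mathcal O_S^*$ for the group of $S$-units of $K$;

$\CC_v$ for the completed algebraic closure of $K_v$;

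$\HH_E$ for the projective space of effective divisors of degree $E$ on $\PP^N$;

$\|u\|$ for the largest absolute value of a coefficient of a form $u$;

$\bar f$ and $\bar\Delta$ for the reductions of a map $f$ and of a divisor $\Delta$. The reduction of a divisor is taken with multiplicities.
\end{notation}

A degree $d$ endomorphism of $\PP^N$ over any base is finite and locally free of rank $d^N$. Its norm defines a direct image $f_*$ of relative effective divisors, which commutes with base change. Over a field this is the usual direct image, and it multiplies degrees by $d^{N-1}$.

\begin{definition}
The \emph{normalized image} of a $\QQ$-divisor $\Delta$ is $\Phi(\Delta)=d^{1-N}f_*\Delta$.
\end{definition}

The map $\Phi$ preserves degrees. So for an irreducible hypersurface $H$,
\begin{equation}\label{eq:Phi}
\Phi\Bigl(\frac H{\deg H}\Bigr)=\frac{f(H)}{\deg f(H)}.
\end{equation}

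On forms of a given degree, $f_*$ is induced by a homogeneous polynomial map $\Nm_f$ of degree $d^N$. At a place of good reduction we may scale $\Nm_f$ so that it is integral and reduces to the norm for $\bar f$, which vanishes only on the zero form. Hence
\begin{equation}\label{eq:norm}
\overline{f_*\Delta}=\bar f_*\bar\Delta,\qquad \|\Nm_f(u)\|=\|u\|^{d^N}.
\end{equation}
The second identity holds for forms over any valued extension field.

We shall use three known theorems.

\begin{proposition}[Beukers and Schlickewei \cite{BS96}]\label{prop:BS}
A subgroup of $K^*\times K^*$ of rank $r$ contains at most $2^{8(r+1)}$ pairs $(x,y)$ with $x+y=1$.
\end{proposition}

\begin{proposition}[Merel \cite{M96}]\label{prop:merel}
For each $n$ there is a number $M(n)$ such that an elliptic curve over a number field of degree at most $n$ has at most $M(n)$ rational torsion points.
\end{proposition}

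A rational function has \emph{potential good reduction} at $v$ if it is conjugate over $\CC_v$ to one with good reduction.

\begin{proposition}[Favre and Rivera-Letelier {\cite[Th\'eor\`eme E]{FRL10}}]\label{prop:FRL}
Let $v$ be a finite place and let $\psi\in\CC_v(z)$ have degree at least two. If the equilibrium measure of $\psi$ on the Berkovich line has an atom, then $\psi$ has potential good reduction.
\end{proposition}

\section{Dynamical properties of sheets}\label{sec:sheets}

In this section and the next, $L$ and $f$ are as in Theorem~\ref{thm:local}. Let $R$ be the valuation ring of $L$, with uniformizer $\pi$, residue field $k$ and valuation $v$, where $v(\pi)=1$. \emph{Bounded} means bounded in terms of $N,d,e,q$.

Let $C$ be a prime divisor of $\PP^N_k$. Denote by $A_C$ the completed strict henselization of the local ring of $\PP^N_R$ at the generic point of $C$. It is a regular local ring of dimension two, and its residue field is a separable closure $k(C)^s$.

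A \emph{coefficient ring} is an $R$-subalgebra $\Lambda\subset A_C$ which is a complete discrete valuation ring with uniformizer $\pi$ and residue field $k(C)^s$. To obtain one, lift a separating transcendence basis of $k(C)/k$ to $x=(x_1,\dots,x_{N-1})$, and take the completed strict henselization of $R[x]_{(\pi)}$.

\begin{definition}
A \emph{sheet} along $C$ is an ideal $(y)\subset A_C$ such that $(\pi,y)$ is the maximal ideal. The \emph{logarithmic distance} of two sheets is $\delta(a,b)=\operatorname{length}A_C/(a+b)$. A hypersurface over $L$ is \emph{split} if, for every $C$, the ideal in $A_C$ of its closure in $\PP^N_R$ is a (possibly empty) product of sheets.
\end{definition}

For any sheet $(y)$ and coefficient ring $\Lambda$ we have $A_C=\Lambda[[y]]$. By Weierstrass preparation, the sheets are the ideals $(y-\alpha)$ with $\alpha\in\pi\Lambda$. The distance between $(y-\alpha)$ and $(y-\alpha')$ is $v(\alpha-\alpha')$.

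Let $g=f^n$, let $C'$ be a prime divisor of $\PP^N_k$, and put $C=\bar g(C')$. Since $p>d^N$, the map $\bar f$ is separable on every prime divisor, and hence so is $\bar g$. Thus any extension $\sigma:k(C)^s\to k(C')^s$ of $\bar g^*$ is an isomorphism. It determines a local homomorphism $g^*:A_C\to A_{C'}$.

Write $A_C=\Lambda[[y]]$ and choose a sheet $(y')$ along $C'$. Then $\Lambda'=g^*\Lambda$ is a coefficient ring of $A_{C'}$, so
\[g^*y=P(y')\qquad\text{with }P\in\Lambda'[[T]].\]
The Weierstrass degree $r$ of $P$ is the multiplicity of $C'$ in $\bar g^*C$. We regard $P$ as a self-map of the open unit disc over an algebraic closure of the fraction field of $\Lambda'$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item If $a=(y'-\alpha)$ with $\alpha\in\pi\Lambda'$, then $(g^*)^{-1}(a)$ is the sheet $(y-\alpha_1)$, where $\alpha_1\in\pi\Lambda$ satisfies $g^*\alpha_1=P(\alpha)$. The map $A_C/(y-\alpha_1)\to A_{C'}/a$ is an isomorphism.
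\item The integer $r$ is prime to $p$, and so is the degree of $P$ on any closed subdisc of the open unit disc.
\end{enumerate}
\end{lemma}

\begin{proof}
The composite $\Lambda[[y]]\to A_{C'}/a=\Lambda'$ is an isomorphism on $\Lambda$ and sends $y$ to $P(\alpha)$. This proves (1).

For (2), embed the function fields of the divisors $\bar f^l(C')$, $0\leq l\leq n$, in $k(C')^s$. Then $g^*$ factors through the corresponding rings $A_{\bar f^l(C')}$, and the image of $\Lambda$ is a coefficient ring of each. So $P$ is a composite of $n$ series of Weierstrass degree at most $d^N$. Its degree on a disc is therefore a product of positive integers smaller than $p$.
\end{proof}

We call $(g^*)^{-1}(a)$ the \emph{image} of the sheet $a$.

\begin{lemma}\label{lem:split}
Let $H$ be a geometrically irreducible hypersurface over $L$.
\begin{enumerate}
\item If $\deg H\leq e$, then $H$ is split over $L(\pi^{1/e!})$.
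\item If $H$ is split, so is $g(H)$. More precisely, consider the pairs $(C',\iota)$ with $\bar g(C')=C$ and $\iota$ a $k(C)$-embedding of $k(C')$ into $k(C)^s$. The divisor induced by $g_*H$ on $\Spec A_C$ is the sum, over these pairs, of the images of the sheets of $H$ along $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In $\Lambda[[y]]$, an equation of $H$ is a unit times a distinguished polynomial of degree at most $e$. The degree of its splitting field divides $e!$, which is prime to $p$. As the residue field of $\Lambda$ is separably closed, the polynomial splits over $\Lambda[\pi^{1/e!}]$. The base change replaces $\Lambda[[y]]$ by $\Lambda[\pi^{1/e!}][[y]]$.

(2) The base change of $g$ along $\Spec A_C\to\PP^N_R$ is the disjoint union of the maps $\Spec A_{C'}\to\Spec A_C$ attached to the pairs $(C',\iota)$. Direct image commutes with this flat base change. By Lemma~\ref{lem:local}(1), each sheet maps isomorphically onto a sheet.
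\end{proof}

\begin{lemma}\label{lem:reduce}
To prove Theorem~\ref{thm:local}(1), it suffices to bound $n_j=\deg H_j$ in the following situation, in which $|k|$, $D$ and $n_0$ are bounded.
\begin{enumerate}
\item[(i)] The map $g$ is an iterate of $f$ of degree $D\geq2$. The hypersurfaces $H_j=g^j(H_0)$ are geometrically irreducible and split, and they form a finite set.
\item[(ii)] Every component of $\bar H_0$ is geometrically irreducible and is mapped onto itself by $\bar g$. One of them is called $C$.
\item[(iii)] The point $o=[0:\dots:0:1]$ is not on $\bar H_0$, and projection from $o$ is separable on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
The geometric components of $H$ are preperiodic, and each is defined over an extension of degree at most $e$. So we may assume $H$ is geometrically irreducible.

By \eqref{eq:norm}, the geometric components of $\bar H$ are preperiodic under $\bar f$. Hence there is $n\geq1$ such that $\bar f^n$ sends each of them to a divisor fixed by $\bar f^n$. There are only finitely many pairs $(\bar f,\bar H)$ over finite fields of bounded size, so $n$ can be taken bounded. Put $g=f^n$ and $H_0=g(H)$. One application of $f$ multiplies the degree by at most $d^{N-1}$, so it is enough to bound the $n_j$.

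An unramified extension of bounded degree gives (ii) and $|k|>n_0+1$. Let $\gamma$ be the equation of $C$. Its partial derivatives are not all zero, so the points $o$ for which the form $\sum o_i\partial_i\gamma$ is zero lie in a hyperplane. Some $k$-point avoids this hyperplane and $\bar H_0$. A change of coordinates in $\mathrm{GL}_{N+1}(R)$ then gives (iii). Finally, adjoin $\pi^{1/e!}$ and apply Lemma~\ref{lem:split}.
\end{proof}

We stay in this situation until the end of Section~\ref{sec:degrees}. By (ii), the normalized image for $\bar g$ fixes each component of $\bar H_0$. So \eqref{eq:Phi} and \eqref{eq:norm} give
\begin{equation}\label{eq:proportional}
\bar H_j/n_j=\bar H_0/n_0 .
\end{equation}

Use the affine coordinates $x_i=X_i/X_0$ for $0<i<N$ and $z=X_N/X_0$. By (iii) and \eqref{eq:proportional}, $H_j$ has an equation $u_j\in R[x,z]$ of total degree $n_j$ which is monic of degree $n_j$ in $z$. Put
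\[\kappa_0=k(x),\qquad \kappa=k(C),\qquad G=\Gal(\kappa^s/\kappa),\qquad A=A_C,\]
and let $\Lambda$ be the coefficient ring obtained from $x$. The group $G$ acts on $A$, preserves $\Lambda$ and fixes $z$. Every sheet can be written uniquely as $a=(z-z_a)$ with $z_a\in\Lambda$.

Let $\Sigma_j$ be the set of sheets of $H_j$ along $C$. They correspond to roots of $u_j$, and these roots are simple. So $|\Sigma_j|$ is the multiplicity of $C$ in $\bar H_j$, and $|\Sigma_j|/n_j$ is independent of $j$. Two different hypersurfaces $H_j$ have no sheet in common.

For each of the finitely many possible pairs $(\bar g,C)$, fix once and for all an automorphism $\sigma$ of $\kappa^s$ extending $\bar g^*$. Let $\varphi(a)=(g^*)^{-1}(a)$ be the resulting map on sheets. Let $r\leq D$ be the multiplicity of $C$ in $\bar g^*C$.

For $\tau\in G$ put $\tau^\sigma=\sigma^{-1}\tau\sigma$. This defines an injective endomorphism of $G$, whose image $G^\sigma$ has index $[\kappa:\sigma\kappa]=D^{N-1}$. On $A$ we have $\tau g^*=g^*\tau^\sigma$, whence
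\begin{equation}\label{eq:equivariant}
\varphi(\tau a)=\tau^\sigma\varphi(a).
\end{equation}
Finally, choose $a_0\in\Sigma_0$ and put $a_j=\varphi^j(a_0)$.

\begin{lemma}\label{lem:count}
We have $\Sigma_j=G\varphi^j(\Sigma_0)$ and $|Ga_j|\leq n_j\leq n_0|Ga_j|$.
\end{lemma}

\begin{proof}
The only component of $\bar H_j$ that maps to $C$ is $C$. So Lemma~\ref{lem:split}(2) reads
\[\frac{D^{N-1}n_j}{n_{j+1}}\sum_{a\in\Sigma_{j+1}}[a]=\sum_\tau\sum_{a\in\Sigma_j}[\tau\varphi(a)],\]
where $\tau$ runs over representatives of $G/G^\sigma$. With \eqref{eq:equivariant}, this gives the first assertion. At least $D^{N-1}|Ga_j|$ terms on the right belong to $Ga_{j+1}$. Hence $|Ga_j|/n_j$ is non-decreasing, and so it is at least $1/n_0$. Also $|Ga_j|\leq|\Sigma_j|\leq n_j$.
\end{proof}

\begin{lemma}\label{lem:attractor}
\begin{enumerate}
\item If $r=1$, then $n_j=n_0$ for all $j$.
\item If $r\geq2$, then $\delta(\varphi a,\varphi a')>\delta(a,a')$ for $a\neq a'$. There are a sheet $b=\varphi(b)$ and a hypersurface $H_\infty$ with $a_j=b$ and $H_j=H_\infty$ for all large $j$. Moreover $|Gb|\leq2D$ and $n_\infty:=\deg H_\infty\leq2Dn_0$.
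\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Sigma=\bigcup_j\Sigma_j$ is finite and stable under $\varphi$. Describe sheets by their coordinates in $\pi\Lambda'$. By Lemma~\ref{lem:local}(1), the images of two sheets with coordinates $\alpha,\alpha'$ are at distance $v(P(\alpha)-P(\alpha'))$. The quotient $(P(\alpha)-P(\alpha'))/(\alpha-\alpha')$ is a unit if $r=1$, and is divisible by $\pi$ if $r\geq2$.

If $r=1$, then $\varphi$ is injective. So $|\Sigma_j|$ is non-decreasing, and so is $n_j$. Also $\varphi$ permutes $\Sigma$. Thus $a_j=a_0$, and hence $H_j=H_0$, for infinitely many $j$. This proves (1).

If $r\geq2$, then $\varphi$ strictly increases $\delta$. So a high iterate of $\varphi$ is constant on $\Sigma$, and its value $b$ is fixed. By Lemma~\ref{lem:count}, $\Sigma_j=Gb$ for large $j$, and $H_j$ is eventually constant.

Suppose $|Gb|>1$, and let $\rho$ be the largest value of $\delta$ on pairs of distinct elements of $Gb$. The relation $\delta\geq\rho$ divides $Gb$ into classes, which $G$ permutes transitively. They therefore have a common size $\nu\geq2$. Since $\varphi(Gb)\subset Gb$ and $\rho$ is maximal, $\varphi$ is constant on each class. Thus $P$ has degree at least $\nu$ on each of $|Gb|/\nu$ disjoint closed discs.

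If the degree of $P$ on a closed disc is $i$ and $p\nmid i$, the Newton polygon shows that $P'$ has $i-1$ zeros there. Likewise $P'$ has $r-1$ zeros in the open unit disc. Lemma~\ref{lem:local}(2) now gives $|Gb|(\nu-1)/\nu\leq r-1$. So $|Gb|\leq2D$, and Lemma~\ref{lem:count} bounds $n_\infty$.
\end{proof}

\section{Bounds on degrees}\label{sec:degrees}

Assume now that $r\geq2$. Both ends of the orbit have bounded degree, and it remains to control the middle.

We use the Weil height over the function field $\kappa_0$. Let $t\in\kappa^s$ have degree $n$ over $\kappa_0$, and let $Q_t\in k[x,T]$ be its irreducible polynomial. Then
\[h(t)=\frac{\deg_xQ_t}{n},\]
where $\deg_x$ is the total degree in $x$. This formula shows that $h(t)=0$ exactly for $t\in\bar k$, and that otherwise $h(t)\geq1/n$. Since $k$ is finite, it also shows that only finitely many $t$ have bounded degree and bounded height.

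There is an equivalent geometric formula (see \cite[Chapter 3]{L83}). Let $Y$ be the normalization of $C$ in a finite extension of $\kappa$ containing $t$. Let $\mathcal L$ be the pullback of $\mathcal O(1)$ to $Y$; it is also the pullback of $\mathcal O(1)$ under the finite projection $Y\to\PP^{N-1}$. Then
\[h(t)=\frac{\operatorname{div}_\infty(t)\cdot\mathcal L^{N-2}}{\mathcal L^{N-1}}.\]
In particular $h(t^i)=ih(t)$ for $i\geq1$, and $h(t/t')\leq h(t)+h(t')$.

Let $Y'$ be the normalization of $C$ in $\kappa\cdot\sigma(k(Y))$, with its line bundle $\mathcal L'$. Then $\sigma$ defines a finite morphism $Y'\to Y$ above $\bar g$, which pulls $\mathcal L$ back to $\mathcal L'^{\otimes D}$. The projection formula gives
\begin{equation}\label{eq:height}
h(\sigma t)=D\,h(t).
\end{equation}

The \emph{leading coefficient} of a nonzero element $\alpha$ of a coefficient ring is the residue of $\alpha/\pi^{v(\alpha)}$. For a sheet $a\neq b$, let $\beta(a)=\delta(a,b)$ be the valuation of $z_a-z_b$, and let $t(a)\in\kappa^s$ be its leading coefficient.

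Let $m$ be the first index with $a_m=b$. For $j<m$ put $\beta_j=\beta(a_j)$ and $t_j=t(a_j)$. The $\beta_j$ increase strictly, by Lemma~\ref{lem:attractor}. An element of $G$ that fixes $a_j$ and $b$ also fixes $t_j$, so
\begin{equation}\label{eq:degt}
[\kappa(t_j):\kappa]\leq2Dn_j .
\end{equation}

\begin{lemma}\label{lem:height}
For all $j<m$ we have $h(t_j)\leq n_0n_\infty$.
\end{lemma}

\begin{proof}
Let $Q(T)=\prod(T-z'+z'')$, where $z'$ runs over the roots of $u_j$ and $z''$ over the roots of the equation of $H_\infty$. This resultant lies in $R[x,T]$ and has total degree $n_jn_\infty$. Divide $Q(\pi^{\beta_j}T)$ by the largest possible power of $\pi$, and call the result $Q_1$. Then $\bar Q_1\neq0$ and $\deg_x\bar Q_1\leq n_jn_\infty$.

The monic polynomial
\[\prod_{(a,b')\in G\cdot(a_j,b)}\Bigl(T-\frac{z_a-z_{b'}}{\pi^{\beta_j}}\Bigr)\in\Lambda[T]\]
divides $Q_1$ in $\Lambda[T]$. So at least $|Ga_j|$ roots of $\bar Q_1$, counted with multiplicity, are conjugates of $t_j$. Hence $\bar Q_1$ is divisible by $Q_{t_j}^{\,l}$ for some $l$ with $l\,[\kappa_0(t_j):\kappa_0]\geq|Ga_j|$. Comparing degrees in $x$ gives $|Ga_j|\,h(t_j)\leq n_jn_\infty$. Now apply Lemma~\ref{lem:count}.
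\end{proof}

Take $y=y'=z-z_b$ in Lemma~\ref{lem:local}. Since $b$ is fixed, $P=\sum_{i\geq1}p_iT^i$ has no constant term. On $\beta>0$, the function
\[\beta\longmapsto\min_i\{v(p_i)+i\beta\}\]
is concave and piecewise linear, with slopes in $\{1,\dots,r\}$. Say that $\beta$ has \emph{type $i$} if the minimum is attained only at $i$. At most $r-1$ values of $\beta$ have no type. A type is the degree of $P$ on a closed disc, so it is prime to $p$.

\begin{lemma}\label{lem:step}
Let $a\neq b$ be a sheet such that $\beta(a)$ has type $i$, and let $c_i$ be the leading coefficient of $p_i$. Then $\varphi(a)\neq b$, and
\[\beta(\varphi a)=v(p_i)+i\beta(a),\qquad \sigma\bigl(t(\varphi a)\bigr)=c_i\,t(a)^i.\]
If $a'$ has the same $\beta$ and $t$ as $a$, and $\varphi(a')=\varphi(a)$, then $a'=a$.
\end{lemma}

\begin{proof}
Write $a=(y-\alpha)$ with $\alpha\in\pi\Lambda'$. Both $\Lambda$ and $\Lambda'$ map isomorphically onto $A/a$, where $z_a-z_b$ and $\alpha$ have the same image. So $\alpha$ has valuation $\beta(a)$ and leading coefficient $t(a)$. The term $p_i\alpha^i$ dominates $P(\alpha)$, and Lemma~\ref{lem:local}(1) gives the formulas.

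Suppose $\alpha'\neq\alpha$ has the same valuation and leading coefficient. In $(P(\alpha)-P(\alpha'))/(\alpha-\alpha')$, the term $p_i\sum_{l<i}\alpha^l\alpha'^{\,i-1-l}$ has valuation exactly $v(p_i)+(i-1)\beta(a)$, because $p\nmid i$. All other terms have larger valuation. Hence $P(\alpha)\neq P(\alpha')$.
\end{proof}

A \emph{run} is a maximal interval of indices $s\leq j<w$, with $w\leq m$, on which the $\beta_j$ have one and the same type. Lemma~\ref{lem:step} shows that $w<m$, so $t_w$ is defined.

\begin{lemma}\label{lem:run}
For a run $s\leq j<w$, all the degrees $n_j$ are bounded in terms of $N,d,e,q$ and $n_w$.
\end{lemma}

\begin{proof}
In this proof bounds may depend on $n_w$. Let $i$ be the type of the run. Since $H_j$ is a component of $g^*H_{j+1}$, we always have
\begin{equation}\label{eq:back}
n_j\leq Dn_{j+1}.
\end{equation}

We first show that it suffices to bound $[\kappa(t_j):\kappa]$. Suppose that $\tau\in G$ fixes $b$ and $t_j$, and that $\tau^{\sigma^{w-j}}$ fixes $a_w$. The sheets $\tau a_j$ and $a_j$ have the same $\beta$ and $t$. By Lemma~\ref{lem:step}, so do their images under $\varphi^l$ for $l\leq w-j$. By \eqref{eq:equivariant}, their images under $\varphi^{w-j}$ coincide. Applying the last part of Lemma~\ref{lem:step} repeatedly, we get $\tau a_j=a_j$. The three conditions on $\tau$ define subgroups of index at most $2D$, $[\kappa(t_j):\kappa]$ and $n_w$. Lemma~\ref{lem:count} therefore gives
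\begin{equation}\label{eq:field}
n_j\leq2Dn_0n_w\,[\kappa(t_j):\kappa].
\end{equation}

\textbf{Case 1: $i<D$.} Put $\eta_j=t_j/t_{j+1}$ for $s\leq j<w$. By Lemma~\ref{lem:step}, $\sigma(\eta_{j+1})=\eta_j^i$ whenever $j+1<w$. So \eqref{eq:height} and Lemma~\ref{lem:height} give
\[(D/i)^{w-1-j}\,h(\eta_{w-1})=h(\eta_j)\leq2n_0n_\infty .\]
The degree of $\eta_{w-1}$ over $\kappa_0$ is bounded, by \eqref{eq:degt} and \eqref{eq:back}. If $h(\eta_{w-1})>0$, then $1/h(\eta_{w-1})$ is bounded. Hence $w-s$ is bounded, and \eqref{eq:back} finishes the proof.

Otherwise every $\eta_j$ lies in $\bar k$, and so does $t_j/t_w$. Let $F_j\subset\kappa^s$ be the fixed field of the stabilizer of $(a_j,b)$. By \eqref{eq:equivariant}, $\sigma^j(F_j)\subset F_0$. Since $[F_0:\kappa_0]$ is bounded, $F_j\cap\bar k$ has bounded degree over $k$. The same holds for $F_j(t_w)\cap\bar k$, because $t_w$ has bounded degree. This field contains $t_j/t_w$. Hence $t_j$ has bounded degree over $\kappa$, and \eqref{eq:field} applies.

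\textbf{Case 2: $i=D$.} Then $r=D$. The slope $D$ can occur only on the first interval of linearity, so $s=0$.

Let $\gamma(x,z)$ be the equation of $C$ and put $y_0=\gamma/\partial_z\gamma$. In $A/\pi A$ we have $y_0\equiv y\pmod{y^2}$. So $c_D$ is the restriction to $C$ of $\bar g^*y_0/y_0^D$. Consequently the map
\[\Theta:\kappa^s\to\kappa^s,\qquad \Theta(t)=\sigma^{-1}(c_Dt^D),\]
depends only on $(\bar g,C)$. We have $t_j=\Theta^j(t_0)$ for $j\leq w$.

By \eqref{eq:degt} and Lemma~\ref{lem:height}, both $t_0$ and $t_w$ lie in a finite set $\mathcal F\subset\kappa^s$, which depends only on $(\bar g,C)$ and on our bounds. The $\Theta$-orbit of an element of $\mathcal F$ is either finite, or has no repetitions and so visits $\mathcal F$ only finitely often. Thus only finitely many elements of $\kappa^s$ lie on orbit segments that begin and end in $\mathcal F$. There are finitely many pairs $(\bar g,C)$, so $[\kappa(t_j):\kappa]$ is bounded. Again \eqref{eq:field} applies.
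\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(1)]
We may work in the situation of Lemma~\ref{lem:reduce}. Lemma~\ref{lem:attractor} settles the case $r=1$. For $r\geq2$ it bounds $n_j=n_\infty$ for $j\geq m$. The indices $0\leq j<m$ fall into at most $r$ runs and at most $r-1$ single indices for which $\beta_j$ has no type. We go through these blocks from right to left, using Lemma~\ref{lem:run} for a run and \eqref{eq:back} for a single index. There are fewer than $2D$ blocks, so all the $n_j$ are bounded.
\end{proof}

\section{The three-point lemma}

We need a bound for finite orbits on $\PP^1$ under potential good reduction. With good reduction, Proposition~\ref{prop:line} below is a theorem of Canci \cite{C07}, and Lemma~\ref{lem:three} is a form of Three-Point Lemmas B and C of \cite{CTV}. We give the proofs because our coordinate may change from place to place.

For a finite place $v$, the logarithmic distance on $\PP^1(\CC_v)$ is
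\[v(x_1y_2-x_2y_1)-\min\{v(x_1),v(y_1)\}-\min\{v(x_2),v(y_2)\}\]
for the points $[x_1:y_1]$ and $[x_2:y_2]$. It is ultrametric, and a map with good reduction does not decrease it \cite[Propositions 5.1 and 5.2]{MS95}. For each $v\notin S$ choose any projective coordinate over $\CC_v$, and let $\delta_v$ be the distance in that coordinate.

\begin{lemma}[Three-Point Lemma]\label{lem:three}
Let $Q_0,Q_1,Q_2\in\PP^1(K)$ be distinct. At most $2^{16|S|}$ other points $Q\in\PP^1(K)$ give prescribed values to
\[\delta_v(Q,Q_0)-\delta_v(Q,Q_2)\quad\text{and}\quad\delta_v(Q,Q_1)-\delta_v(Q,Q_2)\qquad\text{for all }v\notin S.\]
\end{lemma}

\begin{proof}
Let $\lambda\in\mathrm{PGL}_2(K)$ send $Q_0,Q_1,Q_2$ to $0,1,\infty$. Both $\lambda(Q)$ and $1-\lambda(Q)$ are cross-ratios, so they can be computed in the coordinate chosen at $v$. Their valuations differ from the two displayed quantities by terms independent of $Q$. So the pairs $(\lambda(Q),1-\lambda(Q))$ lie in a single coset of $\mathcal O_S^*\times\mathcal O_S^*$. This coset generates a group of rank at most $2|S|-1$, and Proposition~\ref{prop:BS} applies.
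\end{proof}

\begin{proposition}\label{prop:line}
There is a non-decreasing function $T$ with the following property. If $\psi\in K(z)$ has potential good reduction at all $v\notin S$, then every finite orbit of $\psi$ in $\PP^1(K)$ has at most $T(|S|)$ points.
\end{proposition}

\begin{proof}
Choose the coordinate at each $v\notin S$ so that $\psi$ has good reduction in it.

Let $(Q_j)_{j\in\ZZ/n\ZZ}$ be a cycle of length $n\geq4$. As $\psi$ does not decrease $\delta_v$, it preserves $\delta_v$ on the cycle. By the ultrametric inequality, each set $\{j:\delta_v(Q_j,Q_0)\geq\rho\}$ is a subgroup. So $\delta_v(Q_j,Q_i)$ depends only on $\gcd(j-i,n)$.

Consider the $j$ such that $j\equiv3\pmod{\gcd(n,36)}$ and $j\not\equiv0,1,2\pmod\ell$ for every prime $\ell\geq5$ dividing $n$. They satisfy $\gcd(j-i,n)=\gcd(3-i,n)$ for $i=0,1,2$. Lemma~\ref{lem:three} gives
\[\frac n{36}\prod_{\ell\mid n,\ \ell\geq5}\Bigl(1-\frac3\ell\Bigr)\leq2^{16|S|}.\]
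The left side tends to infinity with $n$. So periods are bounded in terms of $|S|$.

After passing to a bounded iterate, it remains to consider distinct points $Q_m\mapsto\dots\mapsto Q_1\mapsto Q_0$ with $Q_0$ fixed. As in \cite[Lemma 4.1]{CP16}, we have
\[\delta_v(Q_j,Q_i)=\delta_v(Q_j,Q_0)\qquad(i<j).\]
Indeed, $\delta_v(Q_i,Q_0)\geq\delta_v(Q_j,Q_0)$ gives the inequality $\geq$. For the reverse, the orbit of $Q_j$ under $\psi^{j-i}$ reaches $Q_0$ in steps of logarithmic distance at least $\delta_v(Q_j,Q_i)$. Lemma~\ref{lem:three} now gives $m-2\leq2^{16|S|}$.
\end{proof}

\section{Bounds on preperiodic hypersurfaces}

We now describe the orbits of bounded degree and then prove Theorem~\ref{thm:main}. Let $f$ be a degree $d$ endomorphism of $\PP^N$ over a field of characteristic zero, and work over an algebraic closure. Fix $E\geq1$. Let $W_f$ be the Zariski closure of the set of $\Delta\in\HH_E$ such that $\Delta$ has irreducible support and every $\Phi^j(\Delta)$ has integer coefficients. It is defined over the field of definition of $f$.

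\begin{lemma}\label{lem:family}
The sum of the degrees of the irreducible components of $W_f$ is at most a constant $c=c(N,d,E)$. The map $\Phi$ restricts to a finite morphism $W_f\to W_f$, and $\Phi^*\mathcal O(1)$ is numerically equivalent to $\mathcal O(d)$. Moreover $\dim W_f\leq1$.
\end{lemma}

\begin{proof}
Let $U$ be the variety of all degree $d$ endomorphisms. Multiplication by $d^{N-1}$ embeds $\HH_E$ as a closed subvariety of $\HH_{Ed^{N-1}}$, since in characteristic zero it is injective on points and on tangent vectors. So the pairs $(f,\Delta)$ with $\Phi(\Delta)$ integral form a closed set $Y_1\subset U\times\HH_E$, and $\Phi$ defines a morphism $Y_1\to U\times\HH_E$.

Put $Y_{j+1}=\Phi^{-1}(Y_j)$. The set $Y=\bigcap Y_j$ is closed and stable under $\Phi$. The pairs in $Y$ with irreducible support form a constructible set, which is also stable. Write it as a finite union of sets $V\setminus V'$ with $V,V'$ closed. Each component of $W_f$ is a component of one of the fibres $V_f$, so B\'ezout's theorem gives $c$. On $W_f$ we have $\Phi^*\mathcal O(d^{N-1})\cong\mathcal O(d^N)$, because $\Nm_f$ has degree $d^N$. This gives the numerical equivalence and the finiteness of $\Phi$.

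Suppose $W_f$ is nonempty, of dimension $w$. The finite map $\Phi$ sends components of dimension $w$ onto such components. So some component $Z$ of dimension $w$ satisfies $\Phi^n(Z)=Z$ for some $n\geq1$, and $\Phi^n$ has degree $d^{nw}$ on $Z$.

There is an integer $\mu$ such that a dense open subset of $Z$ consists of divisors $\mu H$ with $H$ irreducible. A general point $\mu H$ of $Z$ has $d^{nw}$ distinct preimages in $Z$ under $\Phi^n$, all in this open subset. Their supports are distinct components of $(f^n)^*H$, each of degree $\deg H$. Since $(f^n)^*H$ has degree $d^n\deg H$, we get $w\leq1$.
\end{proof}

Suppose $\Gamma\subset W_f$ is an irreducible curve with $\Phi^n(\Gamma)=\Gamma$. Then $\Phi^n$ lifts to an endomorphism $\psi$ of degree $d^n$ of the normalization $\widetilde\Gamma$. By the Hurwitz formula, $\widetilde\Gamma$ has genus $0$ or $1$.

\begin{lemma}\label{lem:pgr}
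Suppose that $f$, $\Gamma$ and an isomorphism $\widetilde\Gamma\cong\PP^1$ are defined over a number field. If $f$ has good reduction at $v$, then $\psi$ has potential good reduction at $v$.
\end{lemma}

\begin{proof}
Put $g=f^n$ and $D=d^n$. The map $\PP^1\to\HH_E$ is given by a form $u_\xi$ of degree $E$, whose coefficients are binary forms in $\xi=(\xi_0,\xi_1)$ of degree $\deg\Gamma$ with no common zero. Let $\Psi$ be a homogeneous lift of $\psi$.

The coefficients of $\Nm_g(u_\xi)$ and those of $(u_{\Psi(\xi)})^{D^{N-1}}$ are two tuples of binary forms. Neither tuple has a common zero, and they define the same morphism. So they differ by a constant factor. By \eqref{eq:norm} and Gauss's lemma, the function
\[\mathcal G(\xi)=\frac{\log\|u_\xi\|}{\deg\Gamma}\qquad(\xi\in\CC_v^2\setminus\{0\})\]
satisfies $\mathcal G\circ\Psi=D\,\mathcal G+\text{constant}$.

Since $\mathcal G(\xi)-\log\|\xi\|$ is bounded, $\mathcal G$ differs by a constant from the escape rate $\lim_jD^{-j}\log\|\Psi^j(\xi)\|$. So it is a homogeneous potential of the equilibrium measure of $\psi$. It is also a multiple of the logarithm of a maximum of finitely many absolute values of polynomials. Its Laplacian is therefore a finite sum of point masses, and Proposition~\ref{prop:FRL} applies.
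\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}(2)]
Put $E=B!$, with $B$ as in part (1). Let $H'$ be a geometric component of a preperiodic hypersurface over $L$ of degree at most $e$. By part (1) and \eqref{eq:Phi}, the divisor $(E/\deg H')H'$ is a $\Phi$-preperiodic point of $W_f$.

If $W_f$ contained a curve, it would contain a periodic curve $\Gamma$. The map $\psi$ has infinitely many periodic points, and the supports of the corresponding divisors would give infinitely many periodic hypersurfaces of degree at most $E$. So $W_f$ is finite. There are then at most $c$ possibilities for $H'$, and at most $(c+1)^e$ hypersurfaces.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $p\geq5$ and $\psi(z)=z^2-p^{2^m}z$. Then $z_m=p^{2^m}$ maps to the fixed point $0$. Hensel's lemma gives $z_j\in p^{2^j}(1+p\ZZ_p)$ with $\psi(z_j)=z_{j+1}$ for $0\leq j<m$. So the map $[X_0^2:X_1^2-p^{2^m}X_0X_1:X_2^2]$, which has good reduction, has more than $m$ preperiodic lines $X_1=z_jX_0$ over $\QQ_p$. Thus Theorem~\ref{thm:local}(2) needs its hypothesis.
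\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $[K:\QQ]\leq2|S|$. Among the first $|S|$ primes greater than $\max\{d^N,e\}$, at least one lies below no place of $S$. Apply Theorem~\ref{thm:local}(1) at a place above it. This gives a bound $B$ depending only on $N,d,e,|S|$. Put $E=B!$ and $c=c(N,d,E)$.

Let $\mathcal P$ be the set of divisors $(E/\deg H')H'$, where $H'$ runs over the geometric components of the hypersurfaces to be counted. As above, $\mathcal P$ consists of $\Phi$-preperiodic points of $W_f$. Each has degree at most $e$ over $K$. The number of hypersurfaces is at most $(|\mathcal P|+1)^e$.

We first bound the orbit of a point $\Delta\in\mathcal P$. Suppose it has more than $c$ elements. Then it meets a one-dimensional component of $W_f$ within $c$ steps. Within $c$ further steps it reaches a point $\Delta'$ on a curve $\Gamma$ with $\Phi^n(\Gamma)=\Gamma$ and $n\leq c$.

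Choose $Q\in\widetilde\Gamma$ above $\Delta'$. It is preperiodic under $\psi$, because $\widetilde\Gamma\to\Gamma$ is finite. The curve $\Gamma$ has at most $c$ conjugates, and at most $\deg\Gamma\leq c$ points lie above $\Delta'$. So $\Gamma$, $\psi$ and $Q$ are defined over a field $K'$ with $[K':K]\leq ec^2$.

If $\widetilde\Gamma$ has genus $0$, it is isomorphic to $\PP^1$ over $K'$. By Lemma~\ref{lem:pgr} and Proposition~\ref{prop:line}, the orbit of $Q$ has at most $T(ec^2|S|)$ points.

If $\widetilde\Gamma$ has genus $1$, take $Q$ as origin and write $\psi(z)=\psi_0(z)+Q'$ with $\psi_0$ an isogeny. An equality $\psi^i(Q)=\psi^j(Q)$ with $i<j$ gives $(\psi_0^j-\psi_0^i)(Q')=0$. The endomorphism $\psi_0^j-\psi_0^i$ is nonzero, since $\deg\psi_0\geq2$. So $Q'$ is torsion, and so is every point of the orbit. By Proposition~\ref{prop:merel}, the orbit has at most $M(2ec^2|S|)$ points.

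In all cases the $\Phi$-orbit of $\Delta$ has at most
\[\ell=2c+c\max\{T(ec^2|S|),\,M(2ec^2|S|)\}\]
elements. Hence $\Phi^i(\Delta)=\Phi^j(\Delta)$ for some $0\leq i<j\leq\ell$.

It remains to count the solutions of these equations. Let $\Gamma$ be any one-dimensional component of $W_f$. The morphisms $\Phi^i,\Phi^j:\Gamma\to\HH_E$ pull $\mathcal O(1)$ back to bundles of different degrees, so they are distinct. Some $2\times2$ minor of their coordinates is therefore nonzero, and they agree in at most $(d^i+d^j)\deg\Gamma$ points. Summing over $i,j$ and $\Gamma$, and adding the isolated points of $W_f$, we obtain
\[|\mathcal P|\leq c\,(\ell+1)^2d^\ell.\qedhere\]
\end{proof}

\section{Appendix}\label{sec:appendix}

The constant in Theorem~\ref{thm:main} is built from the following quantities, in this order. The functions $T$ and $M$ are those of Propositions~\ref{prop:line} and~\ref{prop:merel}.

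\smallskip
$p$ is the $|S|$-th prime greater than $\max\{d^N,e\}$, and $q=p^{2|S|}$;

$B=B(N,d,e,q)$, from Theorem~\ref{thm:local}(1);

$c=c(N,d,B!)$, from Lemma~\ref{lem:family};

$\ell=2c+c\max\{T(ec^2|S|),\,M(2ec^2|S|)\}$;

$C(N,d,e,|S|)=\bigl(1+c\,(\ell+1)^2d^\ell\bigr)^e$.

\smallskip
The numbers $B$ and $c$ come from finiteness arguments, and we have not made them explicit.

\end{document}
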